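\documentclass[11pt,a4paper]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}
\def\Proof{\medskip\noindent {\it Proof --- \ }}

\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\braket}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\st}{\mathsf{t}}

\begin{document}

\begin{center}
{\LARGE\bf Spontaneous staggered polarizations of the cyclic solid-on-solid model from a continuity equation\par}
\vspace{20pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the formula of Levy-Bencheton and Terras for the spontaneous staggered polarizations of the cyclic SOS model, with exponentially small finite-size corrections. A continuity equation determines the spin form factor from the scalar product at fixed height, and the polarization comes out as the Fourier series of a Jacobi elliptic function.
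\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{LevT13b}, Levy-Bencheton and Terras derived a closed formula for the spontaneous staggered polarizations of the cyclic solid-on-solid (CSOS) model \cite{KunY88,PeaS89} from their finite-size algebraic Bethe Ansatz results \cite{LevT13a}. Our purpose is to prove the same formula by a shorter route.

The model assigns a height $s\in s_0+\Z/L\Z$ to every site of a square lattice. Neighbouring heights differ by $\pm1$, and the Pauli operator $\sigma^z_m$ measures this difference on the $m$-th bond of a column of length $N$. The face weights are elliptic, with crossing parameter $\eta=r/L$.

The ground states identified in \cite{PeaS89,PeaB90} are $2(L-r)$ Bethe states with real roots and consecutive quantum numbers. Following Baxter's treatment of the $F$-model \cite{Bax73}, one defines the polarizations by diagonalizing the matrix of $\sigma_m^z$ between these states as $N\to\infty$. As in \cite{LevT13b}, this matrix is the object of the theorem. The proof does not use the fact that these states carry the dominant eigenvalues of the transfer matrix.

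Date et al.\ \cite{Dat90} treated $\eta=1/L$, subject to two conjectured identities. The proof of \cite{LevT13b} adapts the XXZ computation of \cite{IzeKMT99}. It starts from determinant formulas for the form factor and the norm, with separate formulas in two degenerate cases. It then requires a special determinant identity, an integral equation for a singular product over the Bethe roots, and two summation identities for theta functions. The same analysis was later extended to multi-point height probabilities \cite{LevT14}. Recently D'Alimonte \cite{DAl26} proved Baxter's formula for the six-vertex Gibbs measure by a probabilistic argument, which concerns neither elliptic weights nor Bethe states.

Our starting point is that a spin is a difference of heights. Let $S(s)$ and $J(s)$ be the contributions of the height $s$ to the scalar product of two eigenstates and to the matrix element of $\sigma_1^z$. Translation invariance gives
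\begin{equation}\label{continuity}
  J(s+1)-J(s-1)=S(s+1)+S(s-1)-2\mu\, S(s),
\end{equation}
where $\mu$ is the ratio of the two translation eigenvalues. We solve this equation by Fourier series in $s$. Besides the Bethe Ansatz itself and classical analysis, the only input is then the finite-size formula of \cite{LevT13a} for $S(s)$, on which the determinant formulas quoted in \cite{LevT13b} are also based. No degenerate case needs its own determinant, and the final sums are done by orthogonality of characters. Lagrange interpolation replaces the determinant identity. It produces a ratio of transfer matrix eigenvalues in place of the singular product, and the maximum principle evaluates this ratio. From \cite{IzeKMT99,LevT13b} we retain the idea of extracting a Cauchy determinant and of computing the remaining one from the Fourier coefficients of its kernel.

Section~\ref{sec-ff} contains the finite-size formulas. In Section~\ref{sec-gs} we construct the ground states and compare their eigenvalues. Section~\ref{sec-limit} gives the limit of the form factor, and Section~\ref{sec-pol} the polarizations (Theorem~\ref{main}).

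%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The form factor from the partial scalar product}
\label{sec-ff}

Let $N=2n$, $\tau\in i\R_{>0}$, and $\eta=r/L$ with $0<r<L$ coprime. Put $[w]=\theta_1(\eta w;\tau)$, and fix $s_0\in\mathbb{C}$ such that $[s]\neq0$ on $s_0+\Z$. We also set
\[
 \tilde\tau=-1/\tau,\qquad \tilde\eta=\eta\tilde\tau,\qquad
 \tilde p=e^{2\pi i\tilde\tau},\qquad \tilde q=e^{2\pi i\tilde\eta}.
\]
To spectral parameters $w,u_l,v_l$ we always associate $z=\tilde\eta w$, $x_l=\tilde\eta u_l$, $y_l=\tilde\eta v_l$.

The homogeneous model is defined by
\begin{gather*}
 R(w;s)=\begin{pmatrix}1&0&0&0\\0&\mathsf b(w;s)&\mathsf c(w;s)&0\\
 0&\mathsf c(w;-s)&\mathsf b(w;-s)&0\\0&0&0&1\end{pmatrix},\quad
 \mathsf b=\frac{[s+1][w]}{[s][w+1]},\quad \mathsf c=\frac{[s+w][1]}{[s][w+1]},\\
 \begin{pmatrix}A&B\\C&D\end{pmatrix}(w;s)
 =R_{0N}(w-\tfrac12;s+\sigma_1^z+\dots+\sigma^z_{N-1})\cdots R_{01}(w-\tfrac12;s).
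\end{gather*}
The transfer matrix $(\widehat t(w)\psi)(s)=A(w;s)\psi(s+1)+D(w;s)\psi(s-1)$ acts on functions with values in the subspace $\sum_m\sigma_m^z=0$ of $(\mathbb C^2)^{\otimes N}$. For $v=(v_1,\dots,v_n;\beta_v)$ and $\omega_v^s=e^{i\pi\beta_vs}$, the Bethe vectors are
\begin{align*}
 \ket{v}_s&=\omega_v^{s}\prod_{l=1}^n\frac{[1]}{[s-l]}\;B(v_1;s)\cdots B(v_n;s-n+1)\ket0,\\
 {}_s\bra{v}&=\omega_v^{-s}\prod_{l=0}^{n-1}\frac{[s+l]}{[1]}\;\bra0C(v_n;s-n)\cdots C(v_1;s-1),
\end{align*}
where $\ket0$ has all spins up. We only consider real $\beta_v$ and real $y_l$, distinct modulo $1$. Define $\Lambda_v$ by
\begin{gather}
 \Lambda_v(w)V(w)=\omega_vV(w-1)+\omega_v^{-1}d(w)V(w+1),\label{TQ}\\
 V(w)=\prod_{l=1}^n[v_l-w],\qquad d(w)=\frac{[w-\frac12]^N}{[w+\frac12]^N}.\nonumber
\end{gather}
We call $v$ \emph{on shell} if the right side of \eqref{TQ} vanishes at every $v_l$. In that case, whatever the value of $\beta_v$, the two Bethe vectors are right and left eigenfunctions of $\widehat t(w)$ with eigenvalue $\Lambda_v(w)$ (see \cite{FelV96} and \cite[Section~2]{LevT13a}). We call $v$ \emph{cyclic} if moreover $\beta_v=(rn+2\ell_v)/L$ with $\ell_v\in\Z$. The vectors are then $L$-periodic in $s$, and for cyclic $u,v$ one sets
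\[
 \bra u\mathcal O\ket v=\frac1L\sum_{s\in s_0+\Z/L\Z}{}_s\bra u\mathcal O\ket v_s .
\]

For $a\in\{\frac12,1\}$, let $\Theta_a(z)=\frac1{2\pi i}\log\frac{[a-w]}{[a+w]}$ with $\Theta_a(0)=0$, and let $K_a=\Theta_a'$. The function $\Theta_a$ is odd, and real on $\R$. The counting function of $v$ is
\begin{equation}\label{counting}
 f_v(z)=N\Theta_{1/2}(z)-\sum_{l=1}^n\Theta_1(z-y_l)+\frac{n+1}2-\sk_v-\beta_v,
\end{equation}
where the integer $\sk_v$ will matter only in Section~\ref{sec-gs}. With this definition,
\begin{equation}\label{Lambda-f}
 \Lambda_v(w)=\omega_v\frac{V(w-1)}{V(w)}\big(1-e^{2\pi if_v(z)}\big)
 =\frac{d(w)}{\omega_v}\frac{V(w+1)}{V(w)}\big(1-e^{-2\pi if_v(z)}\big),
\end{equation}
and $v$ is on shell if and only if all $f_v(y_l)$ are integers.

For a pair $u,v$ we write
\begin{gather*}
 \beta=\beta_v-\beta_u,\qquad \gamma=\sum_l(v_l-u_l),\qquad \tilde\gamma=\tilde\eta\gamma,\qquad
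 \mu=\Lambda_u(\tfrac12)/\Lambda_v(\tfrac12),\\
 S(s)={}_s\braket uv_s,\qquad J(s)={}_s\bra u\sigma_1^z\ket v_s .
\end{gather*}
Up to the factor $e^{i\pi\beta s}$, both $S$ and $J$ have period $1/\eta$. They are holomorphic for $0<\Im(\eta s)<\Im\tau$, so that in this strip
\[
 S(s)=\sum_{j\in\Z}S_j\,e^{2\pi i\nu_js},\qquad J(s)=\sum_{j\in\Z}J_j\,e^{2\pi i\nu_js},\qquad
 \nu_j=\frac\beta2+\eta j .
\]
The shift $\mathsf T:s\mapsto s+1$ multiplies the $j$-th term by $\kappa_j=e^{2\pi i\nu_j}$.

\begin{prop}\label{prop-cont}
If $u,v$ are on shell, then \eqref{continuity} holds, that is,
\begin{equation}\label{cont-F}
 (\kappa_j-\kappa_j^{-1})\,J_j=(\kappa_j+\kappa_j^{-1}-2\mu)\,S_j .
\end{equation}
If they are cyclic, then $\bra u\sigma_m^z\ket v=\mu^{m-1}\bra u\sigma_1^z\ket v$, and this vanishes when $\mu=1$.
\end{prop}

\Proof
Since $R(0;s)$ is the permutation matrix, $\widehat t(\frac12)\psi=\psi\circ\mathsf U$, where
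\[
 \mathsf U(s;\varepsilon_1,\dots,\varepsilon_N)=(s+\varepsilon_1;\varepsilon_2,\dots,\varepsilon_N,\varepsilon_1).
\]
The product $W(s;\varepsilon)$ of the $\varepsilon$-components of ${}_s\bra u$ and $\ket v_s$ therefore satisfies $W=\mu\,W\circ\mathsf U$. Summing over the configurations whose image under $\mathsf U$ starts at height $s$ gives
\[
 \tfrac12(S+J)(s-1)+\tfrac12(S-J)(s+1)=\mu S(s),
\]
which is \eqref{continuity}. In the cyclic case, multiplying by $\varepsilon_{m+1}$ and summing over all configurations gives $\bra u\sigma^z_{m+1}\ket v=\mu\bra u\sigma^z_m\ket v$. The last claim follows from $\sum_m\sigma_m^z=0$.
\qed

\medskip
We now state our input, which is Proposition~3.1 of \cite{LevT13a} with its free parameter set equal to $\gamma$. If $u$ is on shell and $[\gamma]\ne0$, then
\begin{equation}\label{input}
 S(s)=\frac{\omega_u^{-n}\prod_l d(u_l)}{\Delta}\;
 \det_{1\le b,k\le n}\big[(\mathcal L_{\mathsf T}P_b)(v_k)\big]\;
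 \Big(e^{i\pi\beta s}\frac{[s+\gamma]}{[s]}\Big),
\end{equation}
where $\Delta=\prod_{k<l}[u_k-u_l][v_l-v_k]$ and
\begin{align*}
 &P_b(w)=\frac{[u_b-w+\gamma]}{[\gamma]}\prod_{l\ne b}[u_l-w],\\
 &(\mathcal L_\kappa P)(w)=\Lambda_u(w)P(w)-\kappa^{-1}\omega_vP(w-1)-\kappa\,\omega_v^{-1}d(w)P(w+1).
\end{align*}
The determinant is a Laurent polynomial in $\mathsf T$ with constant coefficients, and it acts on the function to its right. The sum over pairs of subsets displayed in \cite{LevT13a} is obtained by inserting \eqref{TQ} for $\Lambda_u$ and expanding each column into its four terms. The product of the Bethe equations gives $\prod_ld(u_l)=\omega_u^{2n}$, so the prefactor equals $\omega_u^n/\Delta$.

All our results will be expressed through
\begin{equation}\label{def-D}
 Z_v=\prod_{k=1}^n\Lambda_v(v_k),\qquad
 \D_{uv}(\lambda)=\det_{1\le k,l\le n}\left[\frac{\Lambda_u(v_k)}{\Lambda_v(v_k)}\,\delta_{kl}
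 +\frac{K_1(y_l-y_k)+\lambda}{f_v'(y_k)}\right].
\end{equation}
As $\lambda$ multiplies a matrix of rank one, $\D_{uv}$ is affine in $\lambda$. We denote its slope by $\D'_{uv}$.

\begin{prop}\label{prop-S}
Let $u,v$ be on shell, with $\tilde\gamma\notin\Z$ and all $f_v'(y_k)\neq0$. Then
\begin{equation}\label{Sj}
 \big(1-e^{2\pi i\tau(j-\tilde\gamma)}\big)S_j=\tau\,\omega_u^nZ_v\,(\kappa_j-\kappa_j^{-1})\,\mathcal B(\kappa_j).
\end{equation}
Here $\mathcal B$ is a Laurent polynomial with $\mathcal B(1)=\D'_{uv}$. It depends continuously on $v$, also at points where $\tilde\gamma\in\Z$.
\end{prop}

\Proof
Replace $\gamma$ by $\gamma+\alpha$ in $P_b$, with $\alpha\neq0$ small. Frobenius' formula \eqref{Frob} gives $\det[P_b(v_k)]=\Delta\,[\alpha]/[\gamma+\alpha]$. Each $P=P_b$ satisfies the Lagrange interpolation formula
\[
 \frac{P(w)}{V(w)}=-\sum_l\frac{P(v_l)}{V'(v_l)}\,\varphi(v_l-w),\qquad
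 \varphi(w)=\frac{[0]'[w+\alpha]}{[\alpha][w]}=\frac1\alpha+\frac{[w]'}{[w]}+O(\alpha).
\]
Indeed, the difference of the two sides is entire and has the same multipliers as $\varphi(-w)$, so it is zero. By the Bethe equations and \eqref{Lambda-f},
\[
 -\omega_vV(v_k-1)=\omega_v^{-1}d(v_k)V(v_k+1)=\frac{V'(v_k)\,\Lambda_v(v_k)}{2\pi i\tilde\eta\,f_v'(y_k)},
\]
and in particular $\Lambda_v(v_k)\ne0$. Interpolating $P(v_k\pm1)$, we find
\begin{align*}
 &\frac{(\mathcal L_\kappa P)(v_k)}{V'(v_k)}=\Lambda_v(v_k)\sum_lM_{kl}\frac{P(v_l)}{V'(v_l)},\\
 &M_{kl}=\frac{\Lambda_u(v_k)}{\Lambda_v(v_k)}\,\delta_{kl}
 +\frac{\kappa\,\varphi(v_l-v_k-1)-\kappa^{-1}\varphi(v_l-v_k+1)}{2\pi i\tilde\eta\,f'_v(y_k)} .
\end{align*}
Hence $\det[(\mathcal L_\kappa P_b)(v_k)]=\Delta\,Z_v\,[\alpha]\det M/[\gamma+\alpha]$. The pole part of $M$ at $\alpha=0$ has rank one, so that
\[
 \lim_{\alpha\to0}\,[\alpha]\det M=\frac{[0]'}{2\pi i\tilde\eta}(\kappa-\kappa^{-1})\,\mathcal B(\kappa),\qquad
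 \mathcal B(\kappa)=\partial_\lambda\det\Big[M^0_{kl}+\frac{\lambda}{f'_v(y_k)}\Big],
\]
where $M^0$ is $M$ with $\varphi(w)$ replaced by $[w]'/[w]$. At $\kappa=1$ the last determinant is $\D_{uv}(\lambda)$. It remains to insert this in \eqref{input}, together with Kronecker's series \eqref{Kron} in the form
\[
 \frac{[0]'}{2\pi i\tilde\eta}\,e^{i\pi\beta s}\frac{[s+\gamma]}{[s][\gamma]}
 =\tau\sum_{j\in\Z}\frac{e^{2\pi i\nu_js}}{1-e^{2\pi i\tau(j-\tilde\gamma)}} .
\]
Comparing Fourier coefficients gives \eqref{Sj}.
\qed

\medskip
The factor $\kappa_j-\kappa_j^{-1}$ appears in both \eqref{cont-F} and \eqref{Sj}. To cancel it we vary the twist $\beta_v$, a device used for the XXZ chain in \cite[Appendix~B]{KitMST05}. For cyclic $u,v$, let
\begin{equation}\label{def-G}
 \J=\{j\in\Z:\nu_j\in\Z\},\qquad
 G(\tilde\gamma)=\sum_{j\in\J}\frac{e^{2\pi i\nu_js_0}}{1-e^{2\pi i\tau(j-\tilde\gamma)}} .
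\end{equation}
The series converges for $0<\Im(\eta s_0)<\Im\tau$. Since $\J$ is a residue class modulo $L$, formula \eqref{Kron} with modulus $L\tau$ continues it meromorphically in $s_0$. Its poles $rs_0\in\Z+L\tau\Z$ are excluded values of $s_0$. Thus, for every allowed $s_0$, the function $G$ is analytic at all real $\tilde\gamma\notin\J$.

\begin{prop}\label{prop-ff}
Let $u,v$ be cyclic, and suppose that $\D_{vv}(0)$, $\D'_{vv}$ and all $f_v'(y_k)$ are nonzero. Then
\begin{equation}\label{norm}
 \braket vv=\omega_v^nZ_v\,\D_{vv}(0).
\end{equation}
If $\tilde\gamma\notin\J$, then $\braket uv=0$ and
\begin{equation}\label{ff}
 \bra u\sigma_m^z\ket v=2\tau\,\mu^{m-1}(1-\mu)\,\omega_u^nZ_v\,\D'_{uv}\,G(\tilde\gamma).
\end{equation}
\end{prop}

\Proof
The Jacobian matrix of $y\mapsto(f_v(y_k))_k$ is $\Phi_{kl}=f_v'(y_k)\delta_{kl}+K_1(y_k-y_l)$. It is invertible because $\D_{vv}(0)\ne0$. By the implicit function theorem we can vary $\beta_v$ while keeping $v$ on shell and $u$ fixed. At the initial point,
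\begin{equation}\label{dgamma}
 \frac{d\tilde\gamma}{d\beta}=\sum_{k,l}(\Phi^{-1})_{kl}=\frac{\D'_{vv}}{\D_{vv}(0)}\neq0 .
\end{equation}
For given $j$ and a small nonzero variation, we therefore have $\tilde\gamma\notin\Z$ and $\kappa_j\neq\pm1$. Then \eqref{Sj} holds, and \eqref{cont-F} turns it into
\begin{equation}\label{Jj}
 \big(1-e^{2\pi i\tau(j-\tilde\gamma)}\big)J_j=\tau\,\omega_u^nZ_v\,(\kappa_j+\kappa_j^{-1}-2\mu)\,\mathcal B(\kappa_j).
\end{equation}
By continuity, \eqref{Sj} and \eqref{Jj} also hold at the initial point.

All matrix elements are meromorphic in $s_0$, so we may assume $0<\Im(\eta s_0)<\Im\tau$. Since $L\nu_j\in\Z$, averaging over $s\in s_0+\Z/L\Z$ retains exactly the modes $j\in\J$, for which $\kappa_j=1$. If $\tilde\gamma\notin\J$, this gives $\braket uv=0$ and \eqref{ff}. If initially $u=v$, only $S_0$ contributes to the scalar product. Dividing \eqref{Sj} for $j=0$ by $\beta$ and letting $\beta\to0$ yields $S_0\,d\tilde\gamma/d\beta=\omega_v^nZ_v\D'_{vv}$, which is \eqref{norm} by \eqref{dgamma}.
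\qed

\begin{rem}
Equation \eqref{norm} is the Gaudin-type formula of \cite{LevT13a}. Equation \eqref{ff} includes the pairs with equal roots and $\omega_v=-\omega_u$, which occur for even $L$ and are treated separately in \cite{LevT13b}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ground states at large size}
\label{sec-gs}

Let $\sk_v\in\{0,1\}$, $\ell_v\in\{0,\dots,L-r-1\}$ and $\beta_v=(rn+2\ell_v)/L$. A \emph{ground state} with labels $(\sk_v,\ell_v)$ is a real solution of
\begin{equation}\label{Bethe-log}
 f_v(y_l)=l,\qquad l=1,\dots,n,
\end{equation}
for which $f_v$ is strictly increasing on $\R$. These are the states of \cite[Section~3]{LevT13b}, where monotonicity is deduced from the assumed convergence of the roots to a density. Since $\Theta_1$ is odd, the sum of the equations \eqref{Bethe-log} reads
\begin{equation}\label{sum}
 \sum_l\Theta_{1/2}(y_l)=\frac{\sk_v+\beta_v}2 .
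\end{equation}

From \eqref{dlog} we have
\begin{equation}\label{K-Fourier}
 K_a(z)=1-2a\eta+\sum_{j\neq0}\frac{\tilde q^{a|j|}-\tilde p^{|j|}\tilde q^{-a|j|}}{1-\tilde p^{|j|}}\,e^{2\pi ijz}.
\end{equation}
In particular $f_v(z+1)=f_v(z)+n$. The Fourier coefficients $\widehat K_j=\widehat K_{-j}$ of $K_1$ satisfy
\begin{equation}\label{factor}
 1+\widehat K_0=2(1-\eta),\qquad
 1\pm\widehat K_j=\frac{(1\pm\tilde q^j)(1\mp\tilde p^j\tilde q^{-j})}{1-\tilde p^j}>0\quad(j\ge1).
\end{equation}
Let $*$ denote convolution on $\R/\Z$. By \eqref{factor}, the equations $\rho+K_1*\rho=K_{1/2}$ and $\mathcal R+K_1*\mathcal R=K_1$ have unique solutions, and these are holomorphic near $\R$. With $T=\Im\tilde\tau$, the Fourier coefficients of $K_{1/2}$ and $\rho$ are respectively
\[
 \frac{\sinh\pi j(1-\eta)T}{\sinh\pi jT}\qquad\text{and}\qquad\frac{\sinh\pi j\eta T}{\sinh2\pi j\eta T}.
\]
Both functions are thus Poisson kernels of an annulus, and so are positive on $\R$. Also $\int_0^1\rho=\frac12$.

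Let $\Sigma$ be a strip $|\Im z|\le\delta$, where $\delta>0$ is any number so small that $K_{1/2},K_1,\rho,\mathcal R$ are holomorphic and $\Re\rho>0$ on $\Sigma$. A \emph{test function} is a $1$-periodic function $g$ holomorphic near $\Sigma$, and $\|g\|=\max_\Sigma|g|$. We write $X\simeq Y$ for $X-Y=O(e^{-cN})$. The constant $c>0$ may change from line to line, and all constants depend only on $\eta,\tau,s_0$ and $\delta$.

The next proof uses the contour method of non-linear integral equations; see \cite{KluB90}, and \cite{DugGKS15,Koz18} for the massive XXZ chain.

\begin{prop}\label{prop-quad}
For large $N$, a ground state exists for every pair of labels. Every ground state satisfies $f_v'=N\rho+O(1)$ on $\Sigma$ and, for all test functions $g$,
\begin{align}
 &\sum_l\frac{g(y_l)}{f_v'(y_l)}=\int_0^1g+O(\|g\|e^{-cN}),\label{quad1}\\
 &\sum_lg(y_l)=N\int_0^1g\rho+O(\|g\|e^{-cN}).\label{quad2}
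\end{align}
\end{prop}

\Proof
Write $f=f_v$, and let $\varrho=\sum_l\delta_{y_l}$ on $\R/\Z$. The relation $f'=NK_{1/2}-K_1*\varrho$ is equivalent to
\begin{equation}\label{NLIE}
 f'=N\rho+\mathcal R*(f'-\varrho).
\end{equation}
As $f$ is increasing, $f'-\varrho$ is the distributional derivative of the fractional part $\{f\}$. The last term is therefore $\mathcal R'*\{f\}$, which is $O(1)$ on $\Sigma$.

It follows that $\Im f$ has the sign of $\Im z$ on $\Sigma$, with $|\Im f|\ge cN|\Im z|$. Hence the zeros of $e^{2\pi if}-1$ in $\Sigma/\Z$ are the $y_l$, they are simple, and
\[
 \sum_l\frac{g(y_l)}{f'(y_l)}=\Big(\int_{-i\delta}^{1-i\delta}-\int_{i\delta}^{1+i\delta}\Big)\frac{g(z)\,dz}{e^{2\pi if(z)}-1}.
\]
The factor $(e^{2\pi if}-1)^{-1}$ is $\simeq0$ on the lower line and $\simeq-1$ on the upper one, which proves \eqref{quad1}. Applied to $gf'$, this estimate gives $\int g\,(f'-\varrho)=O(\|g\|e^{-cN})$. Then \eqref{NLIE} gives $f'\simeq N\rho$ on $\R$, and \eqref{quad2} follows.

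For existence, let $\mathcal C$ be the set of real $1$-periodic functions bounded by $\|\mathcal R\|$ with Lipschitz constant at most $\|\mathcal R'\|$. It is convex, and compact in the uniform norm. For $h\in\mathcal C$ and large $N$, the function $f(z)=N\int_0^z\rho+h(z)+C$ is strictly increasing. Put $y_l=f^{-1}(l)$. Since $K_{1/2}>0$, exactly one constant $C$ makes \eqref{sum} true, and it depends continuously on $h$. The map $h\mapsto\mathcal R*\{f\}$ sends $\mathcal C$ to itself and is continuous by dominated convergence, so it has a fixed point by Schauder's theorem. At this point \eqref{NLIE} holds, so $f-f_v$ is constant. By \eqref{sum}, $\sum_l(f-f_v)(y_l)=0$, whence $f=f_v$.
\qed

\begin{prop}\label{prop-compare}
Let $u,v$ be ground states and $\sk=\sk_v-\sk_u$. Then $\mu=(-1)^{\sk}$, and
\begin{equation}\label{compare}
 \tilde\gamma\simeq\gamma_0:=\frac{\sk+\beta}{2(1-\eta)},\qquad
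 \frac{\Lambda_u(w)}{\Lambda_v(w)}\simeq\mu\quad(z\in\Sigma),\qquad
 \frac{Z_v}{Z_u}\simeq\Big(\frac{\omega_v}{\omega_u}\Big)^n .
\end{equation}
\end{prop}

\Proof
By \eqref{quad2}, a test function has the same sum over the $x_l$ as over the $y_l$, up to $O(\|g\|e^{-cN})$. Taking $g(z)=\Theta_{1/2}(z)-(1-\eta)z$ and using \eqref{sum} gives the first estimate, as in \cite{LevT13b}.

Put $E_v(z)=\sum_l\Theta_{1/2}(z-y_l)+\frac12(\sk_v+\beta_v)$ for $|\Im z|<\frac12\Im\tilde\eta$. By the definition of $\Theta_{1/2}$,
\begin{equation}\label{V-E}
 \omega_v^{\pm1}\frac{V(w\mp1)}{V(w)}=(-1)^{n+\sk_v}\,e^{\pm2\pi iE_v(z\mp\tilde\eta/2)},\qquad 0<\pm\Im z<\Im\tilde\eta .
\end{equation}
Equation \eqref{sum} says that $E_v(0)=0$. As $d(\frac12)=0$, we get $\Lambda_v(\frac12)=(-1)^{n+\sk_v}$, so that $\mu=(-1)^\sk$. Moreover \eqref{quad2}, applied in a sufficiently narrow strip, gives $E_u'\simeq E_v'$ on any fixed compact subset of their domain. Hence $E_u\simeq E_v$ on such sets as well.

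As a function of $z$, $\Lambda_v$ has neither zeros nor poles in $\Sigma$, because the zeros of $V(w)$ and of $1-e^{2\pi if_v}$ cancel in \eqref{Lambda-f}. Use the first expression in \eqref{Lambda-f} on the upper boundary of $\Sigma$ and the second on the lower one. The last factor is $\simeq1$ in each case, so \eqref{V-E} gives $\Lambda_u/\Lambda_v\simeq\mu$ on both lines. This ratio is $1$-periodic, and the maximum principle extends the estimate to $\Sigma$.

The same expressions show that the test function $\partial_z\log\Lambda_u$ has mean $2\pi in(1-\eta)$ and is $O(N)$ on both lines, hence on $\Sigma$. Up to an additive constant, $\log\Lambda_u-2\pi in(1-\eta)z$ is thus a test function of norm $O(N)$. Comparing its sums over the two sets of roots, we obtain
\[
 \frac{Z_v}{Z_u}\simeq\mu^n\prod_l\frac{\Lambda_u(v_l)}{\Lambda_u(u_l)}
 \simeq\mu^n e^{2\pi in(1-\eta)\tilde\gamma}\simeq e^{i\pi n\beta},
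\]
which is the last estimate.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The form factor at large size}
\label{sec-limit}

Only the determinant \eqref{def-D} remains to be evaluated. We use the standard argument for the convergence of quadrature approximations to Fredholm determinants (see for instance \cite{Bor10}).

\begin{prop}\label{prop-det}
For ground states $u,v$ and $\lambda\in\{0,1\}$,
\begin{equation}\label{D-limit}
 \D_{uv}(\lambda)\simeq\mu^n\big(1+\mu\widehat K_0+\mu\lambda\big)\prod_{j\ge1}(1+\mu\widehat K_j)^2 .
\end{equation}
\end{prop}

\Proof
Extract $\Lambda_u(v_k)/\Lambda_v(v_k)\simeq\mu$ from the $k$-th row. With $F=\mu(K_1+\lambda)$, what remains is
\[
 \det\big[\delta_{kl}+c_kF(y_l-y_k)\big]
 =\sum_{p\ge0}\frac1{p!}\sum_{k_1,\dots,k_p}c_{k_1}\cdots c_{k_p}\det_{1\le a,b\le p}\big[F(y_{k_b}-y_{k_a})\big],
\]
where $c_kf'_v(y_k)\simeq1$. We have $\sum_k|c_k|=O(1)$, and \eqref{quad1} holds with $c_k$ in place of $1/f_v'(y_k)$. In each of its $p$ arguments, the others being real, the minor is a test function of norm at most $p^{p/2}\|F\|^p$, by Hadamard's inequality. Replacing the $p$ sums by integrals one after another therefore changes the $p$-th term by at most $C^pp^{p/2}e^{-cN}/p!$, which is summable in $p$. The resulting series is the Fredholm determinant of convolution by $F$. It equals $\prod_{j\in\Z}(1+\widehat F_j)$, where the $\widehat F_j$ are the Fourier coefficients of $F$.
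\qed

\medskip
By \eqref{factor} and \eqref{D-limit}, Proposition~\ref{prop-ff} applies to ground states for large $N$. Their norms are nonzero, and $\braket vv/\braket uu\simeq(\omega_v/\omega_u)^{2n}$ by \eqref{norm} and \eqref{compare}. Choose one ground state for each pair of labels. Let $\ket{\psi_v}$ and $\bra{\psi_v}$ be $\ket v$ and $\bra v$ divided by $\braket vv^{1/2}$. We fix the relative signs of the square roots by
\begin{equation}\label{signs}
 \braket vv^{1/2}/\braket uu^{1/2}\simeq\big((-1)^\sk\omega_v/\omega_u\big)^n,
\end{equation}
which is the choice made implicitly in \cite{LevT13b}. Finally, put
\[
 \tau^*=\frac\tau{1-\eta},\qquad\eta^*=\frac r{L-r},\qquad
 \chi_v=\frac{r\sk_v+2\ell_v}{2(L-r)},\qquad\chi=\chi_v-\chi_u=\gamma_0-\frac\sk2 .
\]

\begin{prop}\label{prop-limit}
For large $N$ we have $\braket{\psi_u}{\psi_v}=\delta_{uv}$. The form factor $\bra{\psi_u}\sigma_m^z\ket{\psi_v}$ vanishes if $\sk=0$. If $\sk=\pm1$, then
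\begin{equation}\label{ff-limit}
 \bra{\psi_u}\sigma_m^z\ket{\psi_v}\simeq(-1)^m\,2\tau^*\,\Pi\,G(\gamma_0),\qquad
 \Pi=\prod_{j\ge1}\bigg(\frac{1-\widehat K_j}{1+\widehat K_j}\bigg)^2 .
\end{equation}
\end{prop}

\Proof
For $j\in\J$, the number $a=j-\nu_j-\sk/2$ lies in $\Z+\sk/2$ and satisfies
\begin{equation}\label{index}
 j-\gamma_0=\frac a{1-\eta},\qquad \nu_j=\chi+\eta^*a .
\end{equation}
If $a=0$, then $\sk=0$ and $\chi\in\Z$, so $u$ and $v$ have the same labels. For distinct labels we thus have $\gamma_0\notin\J$, hence $\tilde\gamma\notin\J$ for large $N$. This gives orthogonality, and also $G(\tilde\gamma)\simeq G(\gamma_0)$, since the function $G$ does not depend on $N$.

The case $\sk=0$ follows from Proposition~\ref{prop-cont}. For $\sk=\pm1$ we have $\mu=-1$, and \eqref{D-limit} gives
\[
 \frac{\D'_{uv}}{\D_{vv}(0)}\simeq\frac{(-1)^{n+1}\,\Pi}{2(1-\eta)} .
\]
Dividing \eqref{ff} by \eqref{norm} and multiplying by \eqref{signs} yields \eqref{ff-limit}.
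\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spontaneous staggered polarizations}
\label{sec-pol}

For $\epsilon\in\{0,1\}$ and $\st\in\{0,\dots,L-r-1\}$, the polarized states of \cite{LevT13b} and their duals are
\begin{align*}
 \ket{\phi^{(\epsilon,\st)}}&=\frac1{\sqrt{2(L-r)}}\sum_v(-1)^{\sk_v\epsilon}\,e^{-2\pi i\chi_v(s_0+\st)}\,\ket{\psi_v},\\
 \bra{\phi^{(\epsilon,\st)}}&=\frac1{\sqrt{2(L-r)}}\sum_v(-1)^{\sk_v\epsilon}\,e^{2\pi i\chi_v(s_0+\st)}\,\bra{\psi_v},
\end{align*}
where $v$ runs over the $2(L-r)$ ground states. Let $\Gamma_{v,(\epsilon,\st)}$ be the coefficients in the first line. By orthogonality of characters, those in the second line form the matrix $\Gamma^{-1}$.

\begin{thm}\label{main}
Uniformly in $1\le m\le N$,
\begin{equation}\label{result}
 \bra{\phi^{(\epsilon',\st')}}\,\sigma_m^z\,\ket{\phi^{(\epsilon,\st)}}
 =\delta_{\epsilon\epsilon'}\,\delta_{\st\st'}\,(-1)^{m-1+\epsilon}\,\mathcal P(s_0+\st)+O(e^{-cN}),
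\end{equation}
where
\begin{equation}\label{def-P}
 \mathcal P(s)=\prod_{j\ge1}\Big(\frac{1-\tilde q^j}{1+\tilde q^j}\Big)^2\;
 \frac{\theta_4(\eta^*s;\tau^*)}{\theta_1(\eta^*s;\tau^*)} .
\end{equation}
In particular, for $s_0=\tau/(2\eta)$,
\begin{align}
 \mathcal P(s_0+\st)&=\frac{\tau}{i\pi\eta}\,
 \frac{\theta_1'\big(0;\frac\tau\eta\big)\,\theta_1\big(\frac{\eta\st}{1-\eta};\frac\tau{1-\eta}\big)}
      {\theta_4\big(0;\frac\tau\eta\big)\,\theta_4\big(\frac{\eta\st}{1-\eta};\frac\tau{1-\eta}\big)}\label{result-theta}\\
 &=\prod_{j\ge1}\frac{(1-\tilde q^j)^2\,(1-\tilde p^j\tilde q^{-j-\st})\,(1-\tilde p^{j-1}\tilde q^{1-j+\st})}
 {(1+\tilde q^j)^2\,(1+\tilde p^j\tilde q^{-j-\st})\,(1+\tilde p^{j-1}\tilde q^{1-j+\st})} .\label{result-prod}
\end{align}
\end{thm}

\Proof
By \eqref{factor}, $\Pi=\mathcal M(\tau/\eta)/\mathcal M(\tau^*)$, with $\mathcal M$ as in \eqref{def-M}. The product in \eqref{def-P} is $\mathcal M(\tau/\eta)$. Formula \eqref{Kron} with modulus $\tau^*$, $x=\eta^*s$ and $y=\tau^*/2$ therefore reads
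\[
 \mathcal P(s)=-2\tau^*\,\Pi\sum_{a\in\Z+\frac12}\frac{e^{2\pi ia\eta^*s}}{1-e^{2\pi ia\tau^*}},\qquad 0<\Im(\eta s)<\Im\tau .
\]
Let $\sk=\pm1$, and let $s_0$ lie in this strip. Each $(L-r)(\chi+\eta^*a)$ is an integer. Averaging $e^{2\pi i\chi s}\mathcal P(s)$ over the points $s=s_0+\st$ thus retains exactly the half-integers $a$ with $\chi+\eta^*a\in\Z$. By \eqref{index}, these correspond bijectively to the indices $j\in\J$, and the retained terms are those of $G(\gamma_0)$:
\[
 \frac1{L-r}\sum_{\st}e^{2\pi i\chi(s_0+\st)}\,\mathcal P(s_0+\st)=-2\tau^*\,\Pi\,G(\gamma_0).
\]
This identity extends to all allowed $s_0$ by analytic continuation. Proposition~\ref{prop-limit} can now be written, for all $u$ and $v$, as
\[
 \bra{\psi_u}\sigma_m^z\ket{\psi_v}\simeq\frac1{2(L-r)}\sum_{\epsilon,\st}(-1)^{\sk\epsilon}e^{2\pi i\chi(s_0+\st)}\;(-1)^{m-1+\epsilon}\,\mathcal P(s_0+\st),
\]
since the sum over $\epsilon$ vanishes when $\sk=0$. The right side is the $(u,v)$ entry of
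\[
 \Gamma\,\mathrm{diag}\big((-1)^{m-1+\epsilon}\mathcal P(s_0+\st)\big)\,\Gamma^{-1}.
\]
As $\Gamma$ does not depend on $N$, this proves \eqref{result}.

For $s_0=\tau/(2\eta)$ we have $\eta^*s_0=\tau^*/2$, and a shift by $\tau^*/2$ turns $\theta_4/\theta_1$ into $\theta_1/\theta_4$. Formulas \eqref{result-theta} and \eqref{result-prod} then follow from \eqref{def-M} and \eqref{sn}.
\qed

\begin{rem}
Equations \eqref{result}, \eqref{result-theta} and \eqref{result-prod} are the results of \cite[Section~5]{LevT13b}, where the error term is $O(N^{-\infty})$. For general $s_0$, the double sum given there has the closed form \eqref{def-P}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Classical formulas for theta functions}

Our conventions are
\[
 \theta_1(x;\tau)=-i\sum_{j\in\Z}(-1)^je^{i\pi\tau(j+\frac12)^2+2\pi i(j+\frac12)x},\quad
 \theta_4(x;\tau)=-ie^{i\pi(x+\frac\tau4)}\theta_1(x+\tfrac\tau2;\tau).
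\]
Kronecker's series \cite[Chapter~VIII]{Wei76} states that, for $0<\Im x<\Im\tau$ and $y\notin\Z+\tau\Z$,
\begin{equation}\label{Kron}
 \frac{\theta_1'(0;\tau)\,\theta_1(x+y;\tau)}{\theta_1(x;\tau)\,\theta_1(y;\tau)}
 =-2\pi i\sum_{j\in\Z}\frac{e^{2\pi ijx}}{1-e^{2\pi i(y+j\tau)}} .
\end{equation}
Frobenius' determinant \cite{Fro82} is
\begin{equation}\label{Frob}
 \det_{1\le k,l\le n}\left[\frac{[u_k-v_l+g]}{[g][u_k-v_l]}\right]
 =\frac{[g+\sum_l(u_l-v_l)]}{[g]}\,\frac{\prod_{k<l}[u_k-u_l][v_l-v_k]}{\prod_{k,l}[u_k-v_l]} .
\end{equation}
By Jacobi's imaginary transformation, $[w]$ is a constant multiple of $e^{i\pi z^2/\tilde\tau}\theta_1(z;\tilde\tau)$. The constant term of \eqref{Kron} at $y=0$ then gives
\begin{equation}\label{dlog}
 \frac1{2\pi i}\frac{d}{dz}\log[w]=\frac z{\tilde\tau}-\frac12-\sum_{j\ne0}\frac{e^{2\pi ijz}}{1-\tilde p^j},\qquad 0<\Im z<\Im\tilde\tau .
\end{equation}
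The same transformation and the product expansions \cite[Chapter~XXI]{WW} give
\begin{align}
 &\mathcal M(\tau):=\frac{\tau\,\theta_1'(0;\tau)}{i\pi\,\theta_4(0;\tau)}
 =\prod_{j\ge1}\Big(\frac{1-e^{-2\pi ij/\tau}}{1+e^{-2\pi ij/\tau}}\Big)^2,\label{def-M}\\
 &\frac{\theta_1(x;\tau)}{\theta_4(x;\tau)}
 =\prod_{j\ge1}\frac{(1-e^{-2\pi i(j-x)/\tau})(1-e^{-2\pi i(j-1+x)/\tau})}{(1+e^{-2\pi i(j-x)/\tau})(1+e^{-2\pi i(j-1+x)/\tau})} .\label{sn}
\end{align}

\end{document}
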